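\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\MHS}{\mathrm{MHS}}
\newcommand{\ty}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Harr}{Harr}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Semistability, formality, and the limits of purity}
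\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that purity can be replaced by semistability in the theorem ``purity implies formality'' for complex algebraic varieties, the slope of a mixed Hodge structure being its average weight. We then prove a converse: a condition on the cohomology of smooth varieties that is stable under sums, tensor products and images forces formality only if it forces semistability. This extends theorems of Dupont and of Cirici and Horel, and determines how far they can be extended.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{formal} when its algebra of piecewise polynomial forms is weakly equivalent to its cohomology. It is \emph{$r$-formal} when this holds in a range of degrees governed by~$r$, the case $r=\infty$ being formality. For algebraic varieties, the main source of formality is Hodge theory. Smooth projective varieties are formal by the theorem of Deligne, Griffiths, Morgan and Sullivan~\cite{DGMS}. Using Morgan's models~\cite{Mor}, Dupont~\cite{Dup} proved that a smooth variety~$U$ is $r$-formal in two situations: if $H^k(U)$ is pure of weight~$k$ for $k\leq r+1$, and if $H^k(U)$ is pure of weight~$2k$ for $k\leq r$. Chataur and Cirici~\cite{CC} treated singular projective varieties. Cirici and Horel~\cite{CH} then proved that any variety with $H^k$ pure of weight~$\alpha k$ for all~$k$, for a fixed $\alpha\neq 0$, is formal, and functorially so.

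These criteria only see which weights occur. We show that the \emph{extensions} between different weights can also force formality. The \emph{slope} of a non-zero mixed Hodge structure~$H$ is its average weight
$$\mu(H)=\frac{1}{\dim H}\sum_i i\,\dim \gr_i^WH,$$
and $H$ is \emph{semistable} if none of its sub-structures has a larger slope. Pure structures are semistable. So is a non-split extension of two irreducible pure structures of different weights, while their direct sum is not.

\begin{thm}[see Theorem~\ref{thmmain}]\label{intromain}
Let $U$ be a connected variety, possibly singular, let $\alpha>0$ be a rational number, and let $0\leq r\leq\infty$. Suppose that
\begin{enumerate}
\item $H^k(U)$ is semistable of slope $\alpha k$ for all $k\leq r$;
\item if $r$ is finite, the non-zero sub-structures of $H^{r+1}(U)$ have slope at most $\alpha(r+1)$.
\end{enumerate}
Then $U$ is $r$-formal.
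\end{thm}

For smooth $U$ the weights of $H^k(U)$ lie in $[k,2k]$, so the values $\alpha=1$ and $\alpha=2$ give exactly the two cases of Dupont's theorem. Theorem~\ref{thmmain} needs less than (2), and it improves on Dupont's theorem already for $\alpha=1$. The functorial statement of Cirici and Horel extends as well.

\begin{thm}[see Theorem~\ref{thmfunctorial}]\label{introfunctorial}
Fix $\alpha>0$. On the category of varieties whose $H^k$ is semistable of slope $\alpha k$ for all $k$, the functor of piecewise polynomial forms is formal as a lax symmetric monoidal functor.
\end{thm}

We then ask whether a still weaker hypothesis would do. A \emph{multiplicative condition} is a sequence $\cC=(\cC_k)_{k\geq1}$, where $\cC_k$ is a class of mixed Hodge structures with weights in $[k,2k]$, such that:
\begin{itemize}
\item $\cC_k$ contains $0$ and is stable under isomorphisms and direct sums;
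\item the image of a morphism between two objects of $\cC_k$ is in $\cC_k$;
\item the tensor product of an object of $\cC_k$ and an object of $\cC_l$ is in $\cC_{k+l}$.
\end{itemize}
A variety \emph{satisfies} $\cC$ if its $H^k$ is in $\cC_k$ for all $k\geq1$. For smooth varieties and $r=\infty$, all the hypotheses above are of this form.

\begin{thm}[see Theorem~\ref{thmconverse}]\label{introconverse}
Let $\cC$ be a multiplicative condition. All connected smooth varieties satisfying $\cC$ are formal if and only if there is a number $\alpha$ such that, for all $k$, every object of $\cC_k$ is semistable of slope $\alpha k$.
\end{thm}

In particular, among multiplicative conditions on weights or Hodge numbers alone, only purity forces formality. The proof constructs non-formal smooth affine varieties whose cohomology is of Tate type, with all degrees and weights in a prescribed lattice and in an arbitrarily thin cone. Theorem~\ref{introconverse} concerns full formality. We do not classify the conditions that force $r$-formality for a single finite~$r$. In the last section we apply Theorem~\ref{intromain} to arrangement complements which are not pure.

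The closest precedent for the use of extensions is due to Petrov and Zavyalov~\cite{PZ}. Following a suggestion of Bhatt, they prove that smooth proper rigid-analytic spaces satisfying the weight-monodromy conjecture are formal. Echter~\cite{Ech} interprets monodromy-purity as semistability for the average Frobenius weight. In that setting there is one nilpotent operator, and the weights of $H^k$ are symmetric about~$k$. Here there is no such symmetry, and the operator is replaced by the part of the Mumford--Tate group that lowers weights. Our proof of Theorem~\ref{introfunctorial} adapts the strategy of~\cite{PZ} to the framework of~\cite{CH}. Our proof of Theorem~\ref{intromain} uses the obstruction theory of Halperin--Stasheff and Kadeishvili~\cite{HS,Kad}, of which filtered and mixed Hodge versions are developed by Cirici--Sopena~\cite{CS} and Magalh\~aes~\cite{Mag}.

Varieties are defined over~$\C$ and may be reducible. Cohomology, mixed Hodge structures and commutative differential graded algebras (cdga's) are rational unless stated otherwise. A sub-structure is a mixed Hodge sub-structure.

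\section{Semistability implies formality}

\subsection{Slopes of mixed Hodge structures}

We refer to~\cite{Del} for mixed Hodge theory and to~\cite{And} for slopes in general. The \emph{degree} $\deg H=\sum_i i\dim\gr_i^WH$ is additive in exact sequences. It is the weight of the one-dimensional structure $\det H$. For $\lambda\in\Q$, let $\cS_\lambda$ be the category of those $H$ such that $\deg H=\lambda\dim H$ and $\deg H'\leq\lambda\dim H'$ for all sub-structures~$H'$. Its objects, including~$0$, are the semistable structures of slope~$\lambda$. Their non-zero quotients have slope at least~$\lambda$. We write $\mu_{\max}(H)$ for the largest slope of a non-zero sub-structure, with $\mu_{\max}(0)=-\infty$.

\begin{lem}\label{lemslopes}
If $\lambda>\nu$, every morphism from an object of $\cS_\lambda$ to an object of $\cS_\nu$ is zero. The category $\cS_\lambda$ is stable under kernels, images, cokernels and extensions, and duality exchanges $\cS_\lambda$ and $\cS_{-\lambda}$.
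\end{lem}

\begin{proof}
A non-zero image of a morphism from $\cS_\lambda$ to $\cS_\nu$ has slope at least $\lambda$ and at most~$\nu$. This gives the first claim. If $\lambda=\nu$, it shows that the image has slope~$\lambda$, and hence so do the kernel and the cokernel. The required inequalities for their sub-structures, and for those of an extension, follow from additivity of the degree. Duality exchanges sub-structures and quotients and changes the sign of the degree.
\end{proof}

Consider a finite-dimensional graded complex vector space $V=\bigoplus_i V_i$ with homogeneous endomorphisms $N_1,\ldots,N_s$. This is a representation of a quiver. Let $h$ act on $V_i$ by~$i$, and define the slope of a subrepresentation as the average eigenvalue of~$h$ on it. King's theorem~\cite[Proposition 6.5]{King} says that $V$ is a direct sum of stable representations of slope~$\lambda$ if and only if the $V_i$ have Hermitian metrics for which
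\begin{equation}\label{eqking}
\sum_a\,[N_a^*,N_a]=h-\lambda.
\end{equation}
For a single operator of degree $-2$, this is the $\mathfrak{sl}_2$ relation behind monodromy-purity.

\begin{prop}\label{proptensor}
If $H\in\cS_\lambda$ and $H'\in\cS_\nu$, then $H\otimes H'\in\cS_{\lambda+\nu}$.
\end{prop}

\begin{proof}
Let $G$ be the Tannakian group over $\Q$ of $H\oplus H'$, with Lie algebra~$\mathfrak g$. Let $V$ be one of $H$, $H'$, $H\otimes H'$. The sub-structures of $V$ are its $G$-stable subspaces. Deligne's splitting of the weight filtration over $\C$ is functorial and compatible with tensor products, so its grading operator is an element $h\in\mathfrak g_\C$.

Let $\mathfrak p\subset\mathfrak g$ consist of the elements which act on $\gr^W(H\oplus H')$ by a multiple of the grading operator. It is a rational subspace, stable under conjugation by~$G$. We have $\mathfrak p_\C=\C h+\mathfrak u$, where $\mathfrak u$ consists of the elements of $\mathfrak g_\C$ that strictly lower~$W$. Choose a basis $N_1,\ldots,N_s$ of $\mathfrak u$ made of eigenvectors of $\ad h$. Then $V_\C$ is a quiver representation as above, and its subrepresentations are the $\mathfrak p$-stable subspaces.

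We claim that $V$ is semistable if and only if this representation is. One direction holds because sub-structures are $\mathfrak p$-stable. For the other, consider the largest subrepresentation of maximal slope. The groups $G(\C)$ and $\mathrm{Aut}(\C)$ permute the $\mathfrak p$-stable subspaces. They preserve slopes, which can be read from the induced filtration~$W$. So this subrepresentation is stable under both groups, and is the complexification of a sub-structure. This proves the claim.

Now $H_\C$ and $H'_\C$ are iterated extensions of stable representations of slopes $\lambda$ and~$\nu$. A tensor product of solutions of~\eqref{eqking} for $\lambda$ and $\nu$ is a solution for $\lambda+\nu$, since $N_a$ acts on it by $N_a\otimes1+1\otimes N_a$. Thus $(H\otimes H')_\C$ is an iterated extension of stable representations of slope $\lambda+\nu$, and is semistable.
\end{proof}

\subsection{Rational models and $C_\infty$-structures}

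We use the definition of partial formality from~\cite{Dup}. A connected space $U$ is $r$-formal if its algebra $A_{PL}(U)$ of piecewise polynomial forms is joined to a cdga with zero differential by a zig-zag of morphisms which are bijective on $H^{\leq r}$ and injective on~$H^{r+1}$.

Let $E$ be a graded commutative algebra, without unit, and let $M$ be an $E$-module. We write $C^{n,j}(E,M)$ for the space of Harrison cochains, that is, of maps $E^{\otimes n}\to M$ of degree $j$ that vanish on signed shuffle products. The cohomology of the Hochschild differential $\partial:C^{n,j}\to C^{n+1,j}$ is denoted $\Harr^{n,j}(E,M)$. We use the following standard facts; see~\cite{Kad} and \cite[Chapters 10, 11, 13]{LV}.

A minimal $C_\infty$-structure on $E$ is a sequence $m=(m_n)_{n\geq2}$, with $m_n\in C^{n,2-n}(E,E)$ and $m_2$ the product, such that $[m,m]=0$ for the Gerstenhaber bracket. With suitable signs, $\partial=[m_2,-]$. An \emph{isotopy} is a $C_\infty$-morphism whose linear part is the identity. Isotopies are the exponentials of the sequences $\xi=(\xi_j)_{j\geq2}$ with $\xi_j\in C^{j,1-j}(E,E)$, and they act by $m\mapsto e^{\ad\xi}m$.

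A contraction of a cdga onto its cohomology induces a minimal $C_\infty$-structure on the latter. Its operations are linear combinations of composites of the product and the maps of the contraction. Up to isotopy, it is independent of the contraction and invariant under quasi-isomorphisms. Finally, the bar-cobar construction turns $C_\infty$-algebras and $C_\infty$-morphisms into cdga's and strict morphisms, without changing cohomology.

From Hodge theory we need the existence of mixed Hodge diagrams. It is due to Morgan~\cite{Mor} in the smooth case, and to Navarro Aznar~\cite{Nav} and Hain~\cite{Hain} in general. After d\'ecalage of the weight filtration, it gives the following.

\begin{thm}\label{thmdiagram}
For every variety $U$ there are a filtered cdga $(A,W)$ over $\Q$ and a filtered cdga $(A',F)$ over $\C$, weakly equivalent to $A_{PL}(U)$ and $A_{PL}(U)\otimes\C$ respectively, with these properties: the filtrations are finite in each degree, the differentials are strict, and the induced filtrations on cohomology are the weight and Hodge filtrations.
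\end{thm}

\subsection{The obstructions are Hodge classes}

Fix a connected variety $U$ and $0\leq r\leq\infty$, and put
$$E=H^{>0}(U)/H^{>r+1}(U).$$
The Harrison complex of $E$ is a complex of mixed Hodge structures. A \emph{Hodge class} in a mixed Hodge structure is a rational element of $W_0\cap F^0$, or equivalently a morphism from~$\Q(0)$.

\begin{prop}\label{propobstruction}
If $\Harr^{n,2-n}(E,E)$ has no non-zero Hodge class for any $n\geq3$, then $U$ is $r$-formal.
\end{prop}

\begin{proof}
By strictness, the algebras of Theorem~\ref{thmdiagram} have filtered contractions onto their cohomology. We get a $C_\infty$-structure $m$ on $H^\bullet(U)$ that preserves $W$, and a structure $m'$ on $H^\bullet(U)\otimes\C$ that preserves~$F$. They are isotopic over~$\C$.

On inputs of degrees $k_i\geq1$, an operation has output of degree $2+\sum(k_i-1)$, and a component of an isotopy has output of degree $1+\sum(k_i-1)$. Both numbers are at least $\max k_i$. So the structures and the isotopy restrict to $H^{>0}(U)$ and descend to~$E$. The projection $H^{>0}(U)\to E$ is a $C_\infty$-morphism, bijective in degrees $\leq r+1$. After rectifying and adding units, we see that it suffices to find an isotopy from $(E,m)$ to $(E,m_2)$.

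Let $n\geq3$. Suppose that, after isotopies preserving $W$ and $F$ respectively, we have $m_j=m'_j=0$ on $E$ for $3\leq j<n$. Then $m_n$ and $m'_n$ are cocycles. Write $m'=e^{\ad\xi}m$ over~$\C$. For $2\leq j\leq n-2$, the component of arity $j+1$ of this equation expresses $\partial\xi_j$ as a combination of iterated brackets whose innermost term is some $\partial\xi_i$ with $i<j$. By induction, $\partial\xi_j=0$ for all these~$j$. The component of arity $n$ then reads
$$m'_n=m_n-\partial\xi_{n-1}.$$
So the class of $m_n$ is rational and lies in both $W_0$ and $F^0$. By assumption it vanishes.

Morphisms of mixed Hodge structures are strict. Hence $m_n=\partial\varphi$ with $\varphi$ rational and in~$W_0$, and $m'_n=\partial\varphi'$ with $\varphi'\in F^0$. Replacing $m$ and $m'$ by $e^{\ad\varphi}m$ and $e^{\ad\varphi'}m'$ completes the induction step. The isotopy used at step $n$ is the identity in arities less than $n-1$, so the infinite composite is defined. It takes $m$ to~$m_2$.
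\end{proof}

\subsection{Semistability implies formality}

\begin{thm}\label{thmmain}
Let $U$ be a connected variety, let $\alpha>0$ be rational, and let $0\leq r\leq\infty$. Suppose that $H^k(U)\in\cS_{\alpha k}$ for all $k\leq r$. If $r$ is finite, let $D\subset H^{r+1}(U)$ be spanned by the products of two classes of positive degree, put $I=H^{r+1}(U)/D$, and suppose in addition one of the following:
\begin{enumerate}
\item $\mu_{\max}(H^{r+1}(U))\leq\alpha(r+1)$;
\item $D\in\cS_{\alpha(r+1)}$ and $\mu_{\max}(I)<\alpha(r+2)$;
\item $H^k(U)$ is pure for $k\leq r$, and $I$ has no non-zero pure sub-structure of weight at least $\alpha(r+2)$.
\end{enumerate}
Then $U$ is $r$-formal.
\end{thm}

\begin{proof}
If $r$ is finite, $D$ is a quotient of $\bigoplus_{k=1}^rH^k(U)\otimes H^{r+1-k}(U)$, which lies in $\cS_{\alpha(r+1)}$ by Proposition~\ref{proptensor}. Under (1) it follows that $D\in\cS_{\alpha(r+1)}$, and then $\mu_{\max}(I)\leq\alpha(r+1)$ by additivity. So (1) implies (2). Under (3), $D$ is pure of weight $\alpha(r+1)$. In all cases the subalgebra
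$$E'=H^1(U)\oplus\cdots\oplus H^r(U)\oplus D\subset E$$
has its part of degree $k$ in $\cS_{\alpha k}$ for all~$k$. If $r=\infty$, put $E'=E$ and $I=0$.

Fix $n\geq3$. The restriction $C^{p,2-n}(E,E)\to C^{p,2-n}(E',E)$ is surjective for all~$p$. It is bijective for $p\geq n$, because an input of degree $r+1$ then gives an output of degree at least $r+2$. Hence
$$\Harr^{n,2-n}(E,E)\cong\Harr^{n,2-n}(E',E).$$
Any linear complement of $D$ in $H^{r+1}(U)$ is an $E'$-submodule of $E$, with trivial action. So the sequence $0\to E'\to E\to I\to0$ splits as a sequence of modules. We obtain an exact sequence of mixed Hodge structures
$$0\to\Harr^{n,2-n}(E',E')\to\Harr^{n,2-n}(E',E)\to\Harr^{n,2-n}(E',I)\to0.$$

By Lemma~\ref{lemslopes} and Proposition~\ref{proptensor}, $C^{\bullet,2-n}(E',E')$ is a complex in $\cS_{\alpha(2-n)}$. The left term is therefore semistable of negative slope, and has no non-zero Hodge class.

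For finite $r$, the module $I$ is trivial and sits in degree $r+1$. Hence $C^{\bullet,2-n}(E',I)=\Hom(T_\bullet,I)$, where $T_p$ is the part of degree $r+n-1$ of the quotient of $E'^{\otimes p}$ by the shuffles. This $T_\bullet$ is a complex in $\cS_{\alpha(r+n-1)}$. A non-zero Hodge class in the right term is thus a non-zero morphism $H_n(T_\bullet)\to I$. Its image has slope at least $\alpha(r+n-1)\geq\alpha(r+2)$, which contradicts (2). Under (3) the complex $T_\bullet$ is pure, so the image is pure, which is again a contradiction. Proposition~\ref{propobstruction} now applies.
\end{proof}

\begin{rem}
For $\alpha=1$ and $U$ smooth, condition (3) allows $H^{r+1}(U)$ to have any weights. It only asks that the pure sub-structures of $I$ have weight $r+1$. For $\alpha>2(r+1)/(r+2)$, the inequality in (2) is automatic.
\end{rem}

\begin{rem}
Both halves of (2) are needed. The complement of the zero section in a line bundle of degree one on an elliptic curve is not $1$-formal~\cite{Mor}. It has $H^1$ pure of weight~$1$, $D=0$, and $H^2$ pure of weight~$3$. So the inequality must be strict.

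For the condition on $D$, let $C$ be an elliptic curve without complex multiplication. Remove from $C^2$ two fibres of each of the maps $x$, $y$, $x+y$, choosing the three differences of base points linearly independent in $C\otimes\Q$. For the complement $U$, the group $H^1(U)$ is an extension of $\Q(-1)^3$ by $H^1(C)\otimes\Q^2$. By the description of extension classes in~\cite{Car}, a sub-structure whose part of weight~$1$ has dimension $0$, $2$ or $4$ has a part of weight $2$ of dimension at most $0$, $1$ or $3$ respectively. So $H^1(U)\in\cS_\alpha$ with $\alpha=10/7$, and $\mu_{\max}(I)\leq4<3\alpha$. But $U$ is not $1$-formal. Indeed, the cup product vanishes on each plane $H^1(C;\C)\otimes\chi$, for $\chi\in\C^2$. These planes sweep out an irreducible quadric spanning $W_1H^1(U;\C)$, and on that space the cup product has rank~$3$. For a $1$-formal smooth variety, the components of the first resonance variety are linear and the cup product has rank at most $1$ on each~\cite{DPS}.
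\end{rem}

\subsection{Functoriality}

A lax symmetric monoidal functor to complexes is \emph{formal} if it is joined to its cohomology by a zig-zag of monoidal natural quasi-isomorphisms. We use three results of Cirici and Horel, with $\cD^b$ denoting bounded derived $\infty$-categories.
\begin{itemize}
\item[(a)] Formality may be checked on the associated lax symmetric monoidal $\infty$-functor \cite[Corollary 2.4]{CH}.
\item[(b)] As such an $\infty$-functor, $A_{PL}$ lifts to $\cD^b(\MHS)$, and the lift computes Deligne's mixed Hodge structures \cite[\S\S5, 6, 8]{CH}.
\item[(c)] On complexes of graded vector spaces whose $H^k$ is concentrated in grade~$k$, the functor that forgets the grading is formal \cite[Proposition 2.7]{CH}.
\end{itemize}
Let $\mathrm{Var}_\alpha$ be the category of varieties with $H^k\in\cS_{\alpha k}$ for all~$k$. It is stable under products by Proposition~\ref{proptensor}.

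\begin{thm}\label{thmfunctorial}
For $\alpha>0$, the lax symmetric monoidal functor $A_{PL}$ on $\mathrm{Var}_\alpha^{\mathrm{op}}$ is formal.
\end{thm}

\begin{proof}
Let $\cT$ be the category of mixed Hodge structures $H$ with a finite increasing filtration $P$ by sub-structures such that $\gr_i^PH\in\cS_{\alpha i}$ for all~$i$. Morphisms are required to preserve~$P$. This is the analogue of the category of mixed Weil--Deligne representations used in~\cite{PZ}.

View a morphism $f$ of $\cT$ as a filtered complex with two terms. The first page of its spectral sequence consists of the kernels and cokernels of the maps $\gr_i^Pf$, which lie in~$\cS_{\alpha i}$. The later differentials lower~$i$, so they vanish by Lemma~\ref{lemslopes}. Hence $f$ is strict, and its kernel and cokernel are in~$\cT$. So $\cT$ is abelian and each $P_i$ is exact. By Proposition~\ref{proptensor}, $\cT$ is Tannakian, and $P$ is a filtration of its fibre functor. Over a field of characteristic zero such a filtration is split by a functorial grading compatible with tensor products \cite[Theorem 1.3]{Zie}. Let $\cD'\subset\cD^b(\cT)$ consist of the complexes with $\gr_i^PH^k=0$ for $i\neq k$. By (c), the forgetful functor from $\cD'$ to complexes of vector spaces is formal.

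Let $\cD\subset\cD^b(\MHS)$ consist of the complexes with $H^k\in\cS_{\alpha k}$. By (a) and (b), it remains to show that the symmetric monoidal forgetful functor $\cD'\to\cD$ is an equivalence. For $H\in\cT$ we have
\begin{equation}\label{eqext}
\Ext^j_\cT(\Q,H)=\Ext^j_{\MHS}(\Q,P_0H)\qquad(j=0,1).
\end{equation}
This is clear for $j=0$. For $j=1$, the map is obtained by applying~$P_0$. Conversely, an extension of $\Q$ by $P_0H$ lies in $\cT$, with the same negative filtration steps as $H$, because $\cS_0$ is stable under extensions. Pushing it out along $P_0H\to H$ gives the inverse map.

The functor $\Ext^1_{\MHS}(\Q,-)$ is right exact~\cite{Bei,Car}. By~\eqref{eqext} and duality, $\Ext^1$ is right exact in its second variable in both categories. So $\Ext^j=0$ for $j\geq2$, and in both derived categories every object is the sum of its shifted cohomology groups. In particular $\cD'\to\cD$ is essentially surjective.

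Finally, let $H,H'\in\cT$ be concentrated in filtration degrees $k$ and~$l$. The $i$-th homotopy group of the mapping space from $H[-k]$ to $H'[-l]$ is $\Ext^{k-l-i}(\Q,H^\vee\otimes H')$. If $k<l$ it vanishes in both categories. If $k\geq l$, then $P_0(H^\vee\otimes H')=H^\vee\otimes H'$, and the two groups agree by~\eqref{eqext}. So the functor is fully faithful.
\end{proof}

\section{Necessity of semistability}

\subsection{Reduction to Tate structures}

\begin{thm}\label{thmconverse}
For a multiplicative condition $\cC$, the following are equivalent:
\begin{enumerate}
\item there is a rational number $\alpha\in[1,2]$ with $\cC_k\subset\cS_{\alpha k}$ for all $k$;
\item every connected variety satisfying $\cC$ is formal;
\item every connected smooth affine variety satisfying $\cC$ is formal.
\end{enumerate}
\end{thm}

The proof has an algebraic half and a geometric half.

\begin{lem}\label{lemtate}
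If $\cC$ does not satisfy (1), then there are objects $\Q(-m_1)\in\cC_{k_1}$ and $\Q(-m_2)\in\cC_{k_2}$ with $m_1/k_1<m_2/k_2$.
\end{lem}

\begin{proof}
Suppose not. Then there is a rational $\alpha\in[1,2]$ such that, for all $k$, the one-dimensional objects of $\cC_k$ have weight~$\alpha k$. Let $H\in\cC_k$ have dimension $h>0$. The exterior power $\Lambda^jH$ is the image of an endomorphism of $H^{\otimes j}$, so it lies in~$\cC_{jk}$. Taking $j=h$ gives $\mu(H)=\alpha k$. We show that $H$ is semistable, which contradicts the assumption on~$\cC$.

For a subquotient $S$ of $H$, put $e(S)=\deg S-\alpha k\dim S$. Suppose that a sub-structure $S$, of dimension~$s$, has $e(S)>0$. Then $H$ is not pure, so its quotient $T$ of highest weight, of dimension~$t$, has $e(T)>0$. Choose positive multiples $p,q$ of $h$ with $p\,e(T)=q\,e(S)$, and put $l=k(tp+sq)$. Both
$$(\Lambda^tH)^{\otimes p}\otimes(\det H)^{\otimes sq/h}\qquad\text{and}\qquad(\Lambda^sH)^{\otimes q}\otimes(\det H)^{\otimes tp/h}$$
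lie in~$\cC_l$. The first has a one-dimensional quotient of weight $\alpha l+p\,e(T)$, coming from $\det T$. The second has a one-dimensional sub-structure of the same weight, coming from $\det S$. These two are isomorphic. So $\cC_l$ contains, as an image, a one-dimensional object of weight greater than $\alpha l$, which is impossible.
\end{proof}

\begin{thm}\label{thmexample}
Let $\ell\geq1$ be an integer and let $1\leq\beta<\gamma\leq2$. There is a connected smooth affine variety $V$ which is not formal and such that, for every $k\geq1$, $H^k(V)$ is a direct sum of structures $\Q(-m)$ with
$$(k,m)\in\ell\Z^2\qquad\text{and}\qquad\beta k<2m<\gamma k.$$
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmconverse}, assuming Theorem~\ref{thmexample}]
Theorem~\ref{thmmain} shows that (1) implies (2), and (2) clearly implies (3). If (1) fails, take $(k_i,m_i)$ as in Lemma~\ref{lemtate}. Put $\beta=2m_1/k_1$, $\gamma=2m_2/k_2$ and $\ell=k_1m_2-k_2m_1$. By Cramer's rule, each pair $(k,m)$ allowed in Theorem~\ref{thmexample} is a combination of $(k_1,m_1)$ and $(k_2,m_2)$ with positive integer coefficients. Hence $\Q(-m)\in\cC_k$. So $V$ satisfies $\cC$, and (3) fails.
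\end{proof}

\begin{cor}
Let $\cC$ be a multiplicative condition which is stable under $H\mapsto\gr^WH$, for instance one that depends only on Hodge numbers. It forces the formality of connected smooth varieties if and only if, for some $\alpha$, every object of every $\cC_k$ is pure of weight $\alpha k$.
\end{cor}

\begin{proof}
The structure $\gr^WH$ is semistable if and only if $H$ is pure.
\end{proof}

The rest of this section proves Theorem~\ref{thmexample}. We first find an obstruction to formality in the compactly supported cohomology of a singular variety. We then transfer it to a smooth variety, and shift it into the required cone.

We write $\ty{k,m}$ for $\Q(-m)$ placed in degree~$k$, and call $(k,m)$ its \emph{type}. We write $H_c$ for total cohomology with compact supports, and use superscripts $\pm$ for the eigenspaces of an involution. Pull-backs of sheaves are omitted from the notation.

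\subsection{Doubles and spheres}

Let $B$ be a connected smooth affine variety, and let $Z\subsetneq B$ be the zero set of functions $f_1,\ldots,f_s$. The \emph{double} of $B$ along $Z$ is
$$B_Z=\Big\{(x,u,z)\in B\times\C^s\times\C\ :\ z^2+\sum_iu_if_i(x)=1\Big\},$$
with the involution $z\mapsto-z$. It is affine, and smooth over $B$ of relative dimension~$s$.

\begin{lem}\label{lemdouble}
For every bounded complex $\cK$ of sheaves of $\Q$-vector spaces on $B$, we have
$$H^k_c(B_Z,\cK)^+\cong H_c^{k-2s}(B,\cK),\qquad H^k_c(B_Z,\cK)^-\cong H_c^{k-2s}(Z,\cK).$$
For $\cK=\Q$ these isomorphisms are $H^\bullet(B)$-linear, and they respect mixed Hodge structures after twisting the right-hand sides by $(-s)$.
\end{lem}

\begin{proof}
The quotient of $B_Z$ by the involution is $B\times\C^s$, which gives the first isomorphism. The fibres of $B_Z\to B$ over $B-Z$ are affine spaces, so their compactly supported cohomology is invariant. By base change, restriction to the preimage of $Z$ is an isomorphism on anti-invariant parts. This preimage is $Z\times\C^s\times\{\pm1\}$.
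\end{proof}

The double of $\C^c$ along the origin is the quadric
$$Q=\Big\{z^2+\sum_{i=1}^cu_iv_i=1\Big\},$$
the familiar smooth model of a motivic sphere~\cite{ADF}. It contains $L=\{v=0,\ z=1\}\cong\C^c$. By the lemma and its proof,
\begin{equation}\label{eqquadric}
H_c(Q)=\ty{2c,c}\oplus\ty{4c,2c},\qquad H^{2c}_c(Q)\xrightarrow{\ \sim\ }H^{2c}_c(L).
\end{equation}
By Poincar\'e duality, $H^\bullet(Q)=\Q\oplus\Q x$, where $x$ has type $(2c,c)$ and is anti-invariant under $z\mapsto-z$. Multiplication by $x$ has rank one on $H_c(Q)$.

A \emph{sphere of type $(k,m)$} will mean a smooth affine variety $\Sigma$ of even dimension $k>0$, with $H^\bullet(\Sigma)=\Q\oplus\ty{k,m}$, equipped with an involution without fixed points. The involution acts by $-1$ on $H^k(\Sigma)$, since the quotient has Euler characteristic~$1$. By duality, $H_c(\Sigma)^+=\ty{2k,k}$ and $H_c(\Sigma)^-=\ty{k,k-m}$.

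\begin{lem}\label{lemspheres}
There is a sphere of type $(2i+2j,2i+j)$ for all integers $i,j\geq0$, not both zero.
\end{lem}

\begin{proof}
The quotient of a product of two spheres by the diagonal involution is a sphere, for the involution induced by either factor. Its type is the sum of the two types. So we need only the types $(2,1)$ and $(2,2)$. For the first, take $\{a^2+b^2+t^2=1\}\subset\C^3$. For the second, take the smooth surface
$$S=\{a^2=b^2+(1+tb)^2\}\subset\C^3.$$
In both cases the involution is $(a,b,t)\mapsto(-a,-b,-t)$.

Put $w=a-(1+tb)$, so that $w\,(a+1+tb)=b^2$ on~$S$. The functions $(b,w)$ identify the open set $\{b\neq0\}$ with $(\C^*)^2$. Its complement consists of the two disjoint affine lines $\{b=0,\ a=\pm1\}$, along which $(b,w)$ vanish to orders $(1,2)$ and $(1,0)$. So the residue map from $H^1((\C^*)^2)$ to $\Q(-1)^2$ is bijective. The Gysin sequence gives $H^\bullet(S)=\Q\oplus\ty{2,2}$.
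\end{proof}

\subsection{A test for non-formality}\label{partest}

Let $Y$ be a smooth variety, and let $y\in H^e(Y)$ be a class of even positive degree. Let $\cK_1$ be the cone of $y:\R_Y[-e]\to\R_Y$, and put $\cK=\cK_1^{\boxtimes n}$ on~$Y^n$. Write $y_1,\ldots,y_n$ for the pull-backs of $y$ to~$Y^n$. For a module $M$ over these classes, let
$$K(M)=M\otimes\Lambda(\varepsilon_1,\ldots,\varepsilon_n),\qquad d\varepsilon_i=y_i,$$
be the Koszul complex. If we represent $y$ by a closed form, then $\cK$ is represented by the Koszul complex of the sheaf of smooth differential forms on~$Y^n$. For a variety $Z$ over~$Y^n$, define
$$\delta(Z)=\dim_\Q H^\bullet\big(K(H_c(Z))\big)-\dim_\R H_c(Z,\cK).$$

\begin{lem}\label{lemtest}
We have $\delta(Z)\geq0$. If an involution acts on $Z$ over $Y^n$, each eigenspace contributes a non-negative amount to $\delta(Z)$. If $Z$ is smooth, connected and formal, then $\delta(Z)=0$.
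\end{lem}

\begin{proof}
Filtering $\cK$ by the number of $\varepsilon_i$'s gives a spectral sequence from $K(H_c(Z))\otimes\R$ to $H_c(Z,\cK)$, compatible with the involution. This proves the first two claims.

If $Z$ is smooth, $H^\bullet(Z,\cK)$ is the cohomology of the Koszul complex of the de Rham algebra of~$Z$. This cohomology does not depend on the cocycles representing the $y_i$, and is invariant under quasi-isomorphisms of cdga's. If $Z$ is formal, it therefore has the same dimension as the cohomology of $K(H^\bullet(Z))$. Both $\cK$ and the Koszul complex are self-dual up to a shift. So Poincar\'e duality gives $\delta(Z)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmexample}}

Put $c=\ell$ and $n=\ell+1\geq2$, and let $Q\supset L$ be as in~\eqref{eqquadric}.

\smallskip
\emph{Step 1: the base.} Choose positive multiples $i,j$ of $\ell$ with
$$\beta<1+\frac{i}{i+j+c}<\gamma.$$
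Let $\Sigma$ be a sphere of type $(2i+2j,2i+j)$, and let $\sigma$ generate $H^{>0}(\Sigma)$. Let $Y$ be the quotient of $Q\times\Sigma$ by the diagonal involution, which acts on $Q$ by $z\mapsto-z$. It is smooth and affine. We have $H^\bullet(Y)=\Q\oplus\Q y$, where $y$ pulls back to~$x\sigma$. The type of $y$ is
$$(k_0,m_0)=(2i+2j+2c,\ 2i+j+c).$$
It lies in $\ell\Z^2$ and in the open cone $\beta k<2m<\gamma k$. We apply \S\ref{partest} to $Y$, $y$ and~$n$.

\smallskip
\emph{Step 2: a singular variety over $Y^n$.} Let $\tau$ be the involution of $Q$ that changes the sign of $z$ and exchanges $u_1$ and~$v_1$. It belongs to the connected group $SO_{2c+1}(\C)$, so it acts trivially on $H_c(Q)$. The subvarieties $L$ and $\tau L$ are disjoint. Put
$$M=L\sqcup\tau L,\qquad X=(L\times Q)\cup(Q\times M),\qquad O=L\times(Q-M).$$
Then $X$ is closed in $Q\times Q$, and $O$ is open in $X$ with complement $Q\times M$. We map $X$ to $Q$ by the first projection, and let $\tau$ act on the second factor.

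By~\eqref{eqquadric}, we have $H_c(Q-L)=\ty{4c,2c}$. For the action of~$\tau$, we have $H_c(Q-M)^+=\ty{4c,2c}$ and $H_c(Q-M)^-=\ty{2c+1,c}$. Since $H_c(L\times Q)^-=0$, we also have $H_c(X)^-=H_c((Q-L)\times M)^-$. Therefore
\begin{equation}\label{eqpieces}
\begin{aligned}
H_c(O)^+&=\ty{6c,3c},&\qquad H_c(Q\times M)^\pm&=H_c(Q)\otimes\ty{2c,c},\\
H_c(O)^-&=\ty{4c+1,2c},&H_c(X)^-&=\ty{6c,3c}.
\end{aligned}
\end{equation}

The group $(\Z/2)^n$ acts on the affine variety $X^n-O^n$ over~$Q^n$. Let $Z_0$ be the quotient by the subgroup of elements with an even number of non-trivial coordinates. It carries a residual involution. The space $H_c(Z_0)^\pm$ is the part of $H_c(X^n-O^n)$ on which all $n$ involutions act by~$\pm1$.

The variety $X^n-O^n$ is stratified by products of copies of $O$ and $Q\times M$. By~\eqref{eqpieces}, the invariant compactly supported cohomology of each stratum has types that are multiples of $(2c,c)$. So $H_c(Z_0)^+$ is pure in each degree, and is a direct sum of Tate structures of such types. The map $H_c(O^n)^-\to H_c(X^n)^-$ vanishes for weight reasons, so
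\begin{equation}\label{eqminus}
H_c(Z_0)^-=\ty{4cn+n-1,\,2cn}\oplus\ty{6cn,\,3cn}.
\end{equation}
Put $Z=Z_0\times\Sigma^n$, with the involution of $Z_0$ and the map $Z\to Q^n\times\Sigma^n\to Y^n$. Since $\ell$ divides $c$, $i$, $j$ and $n-1$, the space $H_c(Z)$ is a direct sum of Tate structures with types in~$\ell\Z^2$.

\smallskip
\emph{Step 3: $\delta(Z)>0$.} By Lemma~\ref{lemtest}, it suffices to treat the anti-invariant part. The $n$ pull-backs of $x$ raise weights by $2c$, while the two weights in~\eqref{eqminus} differ by $2cn$. So these classes act by zero on $H_c(Z_0)^-$, and $y_1,\ldots,y_n$ act by zero on $H_c(Z)^-$. The latter has dimension $2\cdot2^n$, so its Koszul cohomology has dimension $2\cdot4^n$.

Next we compute $H_c(Z,\cK)^-$. Let $T$ be one of the varieties $O\times\Sigma$, $X\times\Sigma$, $Q\times M\times\Sigma$ over~$Y$, with the involution~$\tau$. The long exact sequence of the cone gives
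$$\dim H_c(T,\cK_1)^-=2\dim H_c(T)^--2\,\mathrm{rank}\big(y\mid H_c(T)^-\big).$$
By~\eqref{eqpieces}, in the first two cases $H_c(T)^-$ has dimension $2$ and $y=x\sigma$ acts by zero. In the third it has dimension $4$ and $y$ has rank one. So the three dimensions are $4$, $4$ and~$6$. The localization sequence then shows that
$$\rho:H_c(O\times\Sigma,\cK_1)^-\longrightarrow H_c(X\times\Sigma,\cK_1)^-$$
has rank one. By the K\"unneth formula, $H_c(Z,\cK)^-$ is the third term of a long exact sequence whose other two terms are the source and target of~$\rho^{\otimes n}$. This map also has rank one, so
$$\dim H_c(Z,\cK)^-=2\cdot4^n-2.$$
Hence $\delta(Z)\geq2$.

\smallskip
\emph{Step 4: the smooth variety.} As $Z$ is affine, it embeds over $Y^n$ as a proper closed subvariety of $B=Y^n\times\C^a$ for all large~$a$. Choose $a$ so that $\ell$ divides $b=\dim B$. By Lemma~\ref{lemspheres}, there is a sphere $\Sigma'$ of type $t(k_0,m_0)$ for each $t\geq1$. Let $V$ be the quotient of $B_Z\times\Sigma'$ by the diagonal involution. It is a smooth affine variety over~$Y^n$.

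Both $H_c(\Sigma')^+$ and $H_c(\Sigma')^-$ are one-dimensional, so Lemma~\ref{lemdouble} gives
$$\delta(V)=\delta(B)+\delta(Z)>0.$$
On the other hand,
$$H^\bullet(V)=H^\bullet(Y^n)\ \oplus\ \big(H^\bullet(B_Z)^-\otimes\ty{tk_0,tm_0}\big).$$
In particular $V$ is connected, and by Lemma~\ref{lemtest} it is not formal.

The types in the first summand are multiples of $(k_0,m_0)$. By Lemma~\ref{lemdouble} and Poincar\'e duality, $H^\bullet(B_Z)^-$ is obtained from $H_c(Z)$ by replacing each $\ty{k,m}$ with $\ty{2b-k,b-m}$. It is thus a direct sum of Tate structures, whose types form a finite subset of $\ell\Z^2$ independent of~$t$. For $t$ large, the translate of this set by $t(k_0,m_0)$ lies in the open cone $\beta k<2m<\gamma k$. This proves Theorem~\ref{thmexample}. \qed

\section{Application to graphic arrangements}

Let $X$ be a connected smooth variety of dimension $d\geq1$, and let $\Gamma$ be a simple graph on $\{1,\ldots,n\}$. Let $U(\Gamma)\subset X^n$ be the complement of the diagonals $\{x_i=x_j\}$ indexed by the edges of~$\Gamma$. The complete graph gives the configuration space of $n$ points in~$X$.

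\begin{thm}\label{thmgraphic}
Put $\alpha=2d/(2d-1)$. Suppose that $H^k(X)\in\cS_{\alpha k}$ for all $k$, and that the class of the diagonal vanishes in $H^{2d}(X\times X)$. Then, for every graph~$\Gamma$:
\begin{enumerate}
\item $H^k(U(\Gamma))\in\cS_{\alpha k}$ for all $k$;
\item $U(\Gamma)$ is formal.
\end{enumerate}
\end{thm}

\begin{proof}
By the hypothesis on the diagonal, its complement in $X\times X$ has a class $\omega$ of degree $2d-1$ with residue~$1$. We prove (1) by induction on the number of edges. At the same time we prove that $H^\bullet(U(\Gamma))$ is generated by $H^\bullet(X^n)$ and the pull-backs $\omega_{ij}$ of $\omega$ along the oriented edges. If there are no edges, this follows from Proposition~\ref{proptensor}.

Let $\Gamma'$ and $\Gamma''$ be the simple graphs obtained by deleting and by contracting an edge~$ij$. Then $U(\Gamma'')$ is a smooth closed subvariety of codimension $d$ in $U(\Gamma')$, with complement $U(\Gamma)$, and its cohomology class is zero. By the induction hypothesis on generators, the restriction $H^\bullet(U(\Gamma'))\to H^\bullet(U(\Gamma''))$ is onto. By the projection formula, the Gysin map vanishes. We get exact sequences
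$$0\to H^k(U(\Gamma'))\to H^k(U(\Gamma))\to H^{k-2d+1}(U(\Gamma''))(-d)\to0.$$
For $a\in H^\bullet(U(\Gamma'))$, the residue of $\omega_{ij}\,a$ is, up to sign, the restriction of~$a$. This gives the claim on generators. Since $\alpha(k-2d+1)+2d=\alpha k$, both outer terms are in $\cS_{\alpha k}$, and hence so is the middle term. This proves (1), and (2) follows from Theorem~\ref{thmmain}.
\end{proof}

For $X=\C^*$ these are toric arrangements, which are pure and are covered by~\cite{Dup}. In every higher dimension there are examples that are not pure.

\begin{ex}
Let $C$ be a smooth projective curve of genus $g\geq1$ with simple Jacobian, and let $p,q\in C$ be such that $p-q$ is not torsion. By~\cite{Car}, the extension
$$0\to H^1(C)\to H^1(C-\{p,q\})\to\Q(-1)\to0$$
does not split. Its only non-zero proper sub-structure is $H^1(C)$, so it is semistable of slope $(2g+2)/(2g+1)$. For $1\leq j\leq g$, put
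$$X=(C-\{p,q\})^j\times\C^{g+1-j}.$$
The class of the diagonal vanishes because of the affine factor. So Theorem~\ref{thmgraphic} applies with $d=g+1$. All the varieties $U(\Gamma)$ are formal, and by Theorem~\ref{thmfunctorial} so are all algebraic maps between them. Their first cohomology groups have both weights $1$ and~$2$, so the purity criteria of~\cite{Dup,CH} do not apply.
\end{ex}

\end{document}
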